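# Positivity-constrained light-cone sum rules for the semi-leptonic $D_s^+\to f_0(980)(\to\pi^+\pi^-)e^+\nu_e$ decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-cone sum rules for $D_s^+\to f_0(980)$ depend on the first moment $a=\bar f_{f_0}\langle\xi\rangle$ of the twist-2 distribution amplitude. This moment is the coupling of the $f_0(980)$ to the strange-quark energy-momentum tensor, so it obeys a positivity bound. The operator product expansion through dimension six gives $|a|\le0.098$ GeV at $\mu=1.5$ GeV, or $0.115$ GeV when the truncation errors are added linearly. The sum-rule values in current use, $|a|=0.15$–$0.24$ GeV, violate this bound. We construct a sum rule with a positive spectral density from which all spin-2 states drop out. It yields $a=-0.071\pm0.016$ GeV, or $B_1=-0.30\pm0.07$, in line with the Belle two-photon data. We also sum the $f_0$-mass corrections to the dominant twist-3 term of the form factor in closed form. We obtain $f_+(0)=0.44\pm0.05\pm0.07$, which corresponds to $0.51\pm0.06\pm0.08$ in the Flatté normalization of BESIII, and a branching fraction of $(1.7\pm0.4\pm0.5)\times10^{-3}$.

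## I. Introduction

Whether the scalar mesons below 1 GeV are quark-antiquark states, tetraquarks or hadronic molecules remains unsettled. Semi-leptonic $D_s^+$ decays address this question because they produce the $f_0(980)$ from a known source, an $s\bar s$ pair.

On the experimental side, CLEO measured $D_s^+\to f_0(980)(\to\pi^+\pi^-)e^+\nu_e$ in 2009 [1]. BESIII has since obtained the branching fraction (BF) $(1.72\pm0.13\pm0.10)\times10^{-3}$. With a Flatté line shape it extracted the transition form factor (TFF) $0.518\pm0.018\pm0.036$ at $q^2=0$ [2].

The TFF has been calculated with three-point sum rules [3] and with light-cone sum rules (LCSR) [4–6]. Cheng and Zhang included three-particle light-cone distribution amplitudes (LCDAs) [5]. Hu, Wu, Tian, Zhong and Fu recomputed the twist-2 LCDA in a mixing scheme and found $f_+(0)=0.516^{+0.027}_{-0.024}$ [6]. A later analysis with dipion LCDAs found a rate twenty times below the data [7]. It sets the local scalar matrix element to zero, whereas that matrix element supplies the dominant term here.

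In Refs. [5, 6], as in the widely used Ref. [8], the twist-2 moments come from a non-diagonal correlator of a twist-2 operator with the scalar current. Its spectral density has no definite sign. Kroll observed that the moment of Ref. [8] is larger than the Belle data on $\gamma^*\gamma\to f_0(980)$ allow, and that it gives a Fock probability above one in a Gaussian wave-function model [9]. To our knowledge, the conflict has not been examined without a wave-function model.

In this paper we improve the LCSR analysis in three ways.

1. We derive an upper bound on the first moment that assumes neither quark-hadron duality nor a quark structure for the $f_0(980)$.
2. We determine the moment from a new positive sum rule that needs neither the decay constant nor a mixing angle.
3. We sum the kinematic corrections to the twist-3 term to all orders in $m_{f_0}^2$. Their expansion parameter is $m_{f_0}^2/m_c^2\simeq0.6$.

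Several ingredients come from earlier work. Diagonal correlators and equations of motion were used for the first moment of the kaon [10]. The spin-2 part of our correlator gives the tensor-meson sum rule [11]. Positivity bounds are familiar from quark-mass determinations [12]. The resummation follows the idea of target-mass corrections [13], and its kernel is of the type met in the triangle diagram of three-point sum rules.

Section II presents the decay width, the LCSR and the sum rules for the moment. Section III contains the numerical results and comparisons. Section IV is a summary.

## II. Calculation Technology

We write $m\equiv m_{f_0}$ and $\bar f\equiv\bar f_{f_0}$. For a light-like vector $z$, let
$$O_z=\bar s\,\slashed z\,(iz\cdot\overleftrightarrow D)\,s=z^\mu z^\nu\Theta_{\mu\nu},$$
where $\overleftrightarrow D=\overrightarrow D-\overleftarrow D$ and $\Theta_{\mu\nu}$ is symmetric and traceless. The two couplings we need are
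$$\langle0|\bar ss|f_0\rangle=m\bar f,\qquad \langle0|O_z|f_0(p)\rangle=a\,(zp)^2,\qquad a=\bar f\langle\xi\rangle=\tfrac35\bar fB_1. \tag{1}$$
The twist-2 LCDA is $\phi_2(u)=6u\bar u\sum_{n\,\rm odd}B_nC_n^{3/2}(\xi)$, with $\bar u=1-u$ and $\xi=2u-1$.

Only $\bar s\cdots s$ operators enter the tree-level LCSR. Two-point sum rules for these operators already give their couplings to the physical state, whatever its composition. No mixing angle therefore appears. In particular, the combination $\cos\theta\,\bar f^{(s\bar s)}+\sin\theta\,\bar f^{(n\bar n)}$ used in Ref. [6] is not the coupling in Eq. (1).

**Decay width.** BESIII defines its form factor, which we call $f_+^{\rm F}$, by [2]
$$\frac{d^2\Gamma}{ds\,dq^2}=\frac{G_F^2|V_{cs}|^2}{192\pi^4m_{D_s}^3}\lambda^{3/2}(m_{D_s}^2,s,q^2)\,|f_+^{\rm F}(q^2)|^2\,\frac{g_1\rho_{\pi\pi}}{|D(s)|^2}. \tag{2}$$
Here $\lambda$ is the Källén function, $D(s)=m_0^2-s-i(g_1\rho_{\pi\pi}+g_2\rho_{K\bar K})$ and $\rho_{PP}=\sqrt{1-4m_P^2/s}$.

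The sum-rule coupling $m^2\bar f^2$ represents the whole Borel-weighted $\bar ss$ spectral density below a threshold $s_f$. We assume that this density has the Flatté shape. The $\pi^+\pi^-$ channel carries $2/3$ of the $\pi\pi$ part. Since the LCSR is linear in the couplings,
$$f_+^{\rm F}=\sqrt{\frac{2}{3Z}}\,f_+,\qquad Z=\frac1\pi\int_{4m_\pi^2}^{s_f}ds\,e^{(m^2-s)/M^2}\,\frac{-{\rm Im}\,D(s)}{|D(s)|^2}. \tag{3}$$
This is a simple version of normalizing to the scalar form factor [14].

**The LCSR with resummed mass corrections.** Consider
$$\Pi_\mu=i\int d^4x\,e^{iqx}\langle f_0(p)|T\,\bar s\gamma_\mu\gamma_5c(x)\;\bar ci\gamma_5s(0)|0\rangle=\Pi_p\,p_\mu+\Pi_q\,q_\mu. \tag{4}$$
The $D_s$ pole in $\Pi_p$ is $-2if_+(q^2)/[K(m_{D_s}^2-s)]$, where $s=(p+q)^2$ and $K=(m_c+m_s)/(m_{D_s}^2f_{D_s})$.

We neglect $m_s$ and quark-gluon operators in the chiral-odd part of $\langle f_0|\bar s_\alpha(x)s_\beta(0)|0\rangle$. This approximation also underlies the asymptotic twist-3 LCDAs, but we do not expand in $x^2$.

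Both fields then obey the free Dirac equation, so the quark momentum $k$ satisfies $k^2=(p-k)^2=0$. Spin zero makes $k$ isotropic in the $f_0$ rest frame. Parity allows only the structures $1$ and $[\slashed p,\slashed k]$, and the Dirac equation fixes their ratio. With the normalization (1),
$$\langle f_0|\bar s_\alpha(x)s_\beta(0)|0\rangle_{\rm odd}=\frac{\bar f}{2m}\int\frac{d\Omega_k}{4\pi}\,e^{ikx}\,(\slashed p\slashed k)_{\beta\alpha}. \tag{5}$$
At $x^2=0$ this reduces to $\phi_3^p=1$ and $\phi_3^\sigma=6u\bar u$.

Define $y=2qk$, $\nu=2pq=s-m^2-q^2$ and $\Delta=m_c^2-q^2$. Contracting the charm fields gives
$$\Pi_\mu^{\rm odd}=-\frac{i\bar f}{m}\int\frac{d\Omega_k}{4\pi}\,\frac{m^2q_\mu-y\,p_\mu+(\nu+2m^2)k_\mu}{\Delta-y}. \tag{6}$$
Contracted with $q^\mu$, the numerator becomes $m^2(q+k)^2$. The axial Ward identity therefore holds exactly in $m$.

The variable $y$ is uniformly distributed between $y_\pm=(\nu\pm\sqrt\lambda)/2$, where now $\lambda=\nu^2-4m^2q^2$. After the azimuthal average, the $p_\mu$ component of $k_\mu$ is $(y\nu-2m^2q^2)/\lambda$. Hence
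$$\Pi_p^{\rm odd}=-\frac{2im\bar f}{\lambda^{3/2}}\int_{y_-}^{y_+}dy\,\frac{y(\nu+2q^2)-q^2(\nu+2m^2)}{\Delta-y}. \tag{7}$$

For $q^2\ge0$ and $\Delta>m\sqrt{q^2}$, the only cut in $s$ starts at $y_+=\Delta$, that is, at $s_-=m_c^2(1+m^2/\Delta)$. We take the discontinuity, apply the Borel transformation and subtract the continuum above $s_0$. Adding the usual twist-2 term [4, 6] gives
$$\begin{aligned}f_+(q^2)={}&Km\bar f\int_{s_-}^{s_0}ds\,\frac{(\Delta-q^2)\nu+2q^2(\Delta-m^2)}{\lambda^{3/2}}\,e^{(m_{D_s}^2-s)/M^2}\\&-\frac{Km_c\bar f}{2}\int_{u_0}^1\frac{du}{u}\,\phi_2(u)\,e^{(m_{D_s}^2-s(u))/M^2},\end{aligned} \tag{8}$$
where $s(u)=(m_c^2-\bar uq^2)/u+\bar um^2$ and $s(u_0)=s_0$.

For $m\to0$ the first integrand becomes $du\,(1+\xi q^2/\Delta)$ times the exponential, which is the standard twist-3 result. At $q^2=0$ the first line is
$$Km\bar f\,e^{(m_{D_s}^2-m^2)/M^2}\Big[u\,e^{-b/u}-b\,E_1(b/u)\Big]_{u=m_c^2/(s_0-m^2)}^{u=1},\qquad b=\frac{m_c^2}{M^2}, \tag{9}$$
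with $E_1$ the exponential integral.

**Positivity.** Take two light-like vectors $z,z'$, and put $N=(zq)(z'q)$ and $Y=zz'$. The diagonal correlator is
$$i\int d^4x\,e^{iqx}\langle0|T\,O_z(x)O_{z'}(0)|0\rangle=\Pi_AN^2+\Pi_BNY+\Pi_CY^2. \tag{10}$$
Intermediate states have spin $J=0,1,2$. Their polarization sums give the spectral density
$$r_0\,N^2+r_1\,(N^2-sNY)+r_2\,\big(N^2-3sNY+\tfrac32s^2Y^2\big). \tag{11}$$
For $z'=z$ each term is a sum of $|\langle X|O_z|0\rangle|^2$, so $r_J(s)\ge0$. The $f_0(980)$ contributes $a^2\delta(s-m^2)$ to $r_0$.

The spin-2 states cancel in $\Pi_R\equiv q^2\Pi_A+\Pi_B/3$, and the remaining weights are positive. The Borel transforms of $\Pi_A$ and $\Pi_R$ therefore obey
$$\mathcal A\equiv\int ds\,e^{-s/M^2}(r_0+r_1+r_2)\;\ge\;a^2e^{-m^2/M^2}, \tag{12}$$
$$\mathcal R\equiv\int ds\,e^{-s/M^2}\,s\big(r_0+\tfrac23r_1\big)\;\ge\;m^2a^2e^{-m^2/M^2}. \tag{13}$$
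These inequalities hold for every $M^2>0$. For a resonance of finite width, their right-hand sides stand for its share of the integrals.

It remains to compute the operator product expansion (OPE). We use $Q^2=-q^2$, $L=\ln(Q^2/\mu^2)$, $F_{\mu\nu}=g_sG^a_{\mu\nu}t^a$, and the condensates
$$\sigma=\langle\bar ss\rangle,\quad\chi=\langle\bar s\sigma^{\mu\nu}F_{\mu\nu}s\rangle,\quad G=\big\langle\tfrac{\alpha_s}{\pi}G^2\big\rangle,\quad\Omega=g_s^2\Big\langle j_s\!\cdot\!\sum_qj_q\Big\rangle,\quad\Omega_s=g_s^2\langle j_s\!\cdot\!j_s\rangle,$$
where $j_q^{a\mu}=\bar q\gamma^\mu t^aq$.

**OPE through dimension four.** In Euclidean space the background-field propagator [15] is a Schwinger phase times
$$S(r)=\slashed r\,v+w-\frac{i\,r_\alpha\gamma_{\alpha\mu\nu}F_{\mu\nu}}{16\pi^2r^2},$$
$$v=\frac1{2\pi^2r^4}-\frac{m_s^2}{8\pi^2r^2}+\frac{m_s\sigma}{48},\qquad w=\frac{m_s}{4\pi^2r^2}-\frac\sigma{12}. \tag{14}$$
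Here $\gamma_{\alpha\mu\nu}$ is the antisymmetrized product. The $O(F^2)$ term of $S$ averages to zero. Acting with the covariant derivatives on the phases gives the correlator
$$\mathcal G(r)=-\,z\!\cdot\!(\partial_\delta+iFr)\;z'\!\cdot\!(\partial_\delta-iFr)\;{\rm Tr}\big[\slashed zS(r+\delta)\slashed z'S(\delta-r)\big]\Big|_{\delta=0}. \tag{15}$$

Let $X=(zr)(z'r)/r^2$. The field-independent part of Eq. (15) is
$$12\big\{r^2(2X-Y)\,\mathcal D[v]-Y\,\mathcal D[w]\big\},\qquad\mathcal D[v]=4Yvv'+8Xr^2(vv''-v'^2),$$
where primes on $v$ and $w$ denote $d/dr^2$.

For the gluon condensate we use $\langle{\rm tr}F_{\mu\nu}F_{\rho\sigma}\rangle=\frac{\pi^2G}{6}(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho})$. The massless Dirac trace, multiplied by $-\pi^4$, has the following terms of order $F^0$, $F^1$ and (averaged) $F^2$:
$$W_0=\frac{n_-}{r_+^4r_-^4},\qquad W_1=\frac{i}{2r^6}\Big[e(\delta,r)-e(r,\delta)+\frac{2\,r\delta}{r^2}e(r,r)\Big]+O(\delta^3),\qquad W_2=\frac{\pi^2G}{96}\,\frac{n_+}{r_+^2r_-^2}.$$
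Here $r_\pm=r\pm\delta$, a vector used as an index means contraction, and
$$n_\pm=2(zr)(z'r)-2(z\delta)(z'\delta)\pm Y(r^2-\delta^2),\qquad e(b,c)=(bz')F_{cz}+(bc)F_{zz'}+(bz)F_{z'c}.$$

In units of $\pi^2G/(6r^4)$, the three terms contribute $(Y-X)(2X-Y)$, $2XY-Y^2$ and $X^2-Y^2/2$, respectively. Altogether,
$$\begin{aligned}\pi^4\mathcal G={}&\frac{24(2X-Y)^2}{r^8}-\frac{6m_s^2(8X^2-6XY+Y^2)}{r^6}\\&+\frac{\pi^2}{r^4}\Big[m_s\sigma\,(12X^2-4XY)+\frac G6\Big(-X^2+5XY-\frac52Y^2\Big)\Big].\end{aligned} \tag{16}$$

We Fourier transform with
$$r^{-2k}\to\frac{(-1)^{k-1}\pi^2\,Q^{2k-4}L}{4^{k-2}(k-1)!\,(k-2)!}$$
and continue to Minkowski space, where $Y$ changes sign. The first term of Eq. (16) gives $r_2=1/(20\pi^2)$ and $r_0=r_1=0$. Up to polynomials, a term $(\alpha X^2+\beta XY+\gamma Y^2)/(\pi^2r^n)$ in $\mathcal G$ gives
$$\begin{aligned}n=6:&\quad\Pi_A=\frac{\alpha}{96Q^2},&\Pi_R&=-\frac{\alpha+2\beta}{144}L,\\n=4:&\quad\Pi_A=\frac{\alpha}{6Q^4},&\Pi_R&=\frac{3\beta-\alpha}{18Q^2}.\end{aligned} \tag{17}$$

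**Dimension six.** Let $\mathcal P=iD$, with $[\mathcal P_\mu,\mathcal P_\nu]=iF_{\mu\nu}$. The equations of motion give
$$\partial^\mu\Theta_{\mu\nu}=2J_\nu-\tfrac12m_s\partial_\nu(\bar ss),\qquad J_\nu=\bar s\gamma^\mu F_{\mu\nu}s. \tag{18}$$
The correlator of $q^\mu z^\nu\Theta_{\mu\nu}$ with $O_z$ equals $\frac34(zq)^3\Pi_R$. The diagrams with one hard quark line are therefore
$$-2\big\langle\bar s\,\Gamma\,(\slashed q+\slashed{\mathcal P}-m_s)^{-1}\slashed z\,(zq+2z\mathcal P)\,s\big\rangle. \tag{19}$$
The vertex is $\Gamma=\slashed z(zq+2z\mathcal P)$ for $(zq)^4\Pi_A$, and $\Gamma=2i\gamma^\mu F_{\mu z}-\frac12m_s\,zq$ for $\frac34(zq)^3\Pi_R$.

The expansion in $\mathcal P$ requires
$$\langle\bar s\gamma_\lambda\mathcal P_\mu\mathcal P_\nu\mathcal P_\rho s\rangle=c_1(g_{\lambda\mu}g_{\nu\rho}+g_{\lambda\rho}g_{\mu\nu})+c_2\,g_{\lambda\nu}g_{\mu\rho},$$
$$i\langle\bar s\,\Gamma'\{\mathcal P_\rho,F_{\mu\nu}\}s\rangle=\tfrac14c_3\,{\rm Tr}[\Gamma'\gamma_{\rho\mu\nu}],$$
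for an arbitrary Dirac matrix $\Gamma'$. Contracting indices and using the quark and gluon equations of motion, we find
$$5c_1+c_2=-\frac{m_s\chi}{8},\qquad c_1+2c_2=-\frac{m_s\chi+\Omega}{16},\qquad c_3=\frac{\Omega-m_s\chi}{12}. \tag{20}$$

In $\Pi_A$, the term without $z\mathcal P$ gives $16c_1-4c_3$. Each of the two terms linear in $z\mathcal P$ gives $16(c_1+c_2)$, and the quadratic term vanishes because $z^2=0$. In $\Pi_R$, the $F$ vertex gives $16(c_1-c_2)-4c_3$ and the mass vertex gives $m_s\chi/3$. Thus
$$\begin{aligned}q^6\Pi_A&=-2\,[48c_1+32c_2-4c_3]=\tfrac83m_s\chi+\tfrac{20}9\Omega,\\q^4\Pi_R&=\tfrac83\big[16(c_1-c_2)-4c_3+\tfrac13m_s\chi\big]=\tfrac{16}9m_s\chi+\tfrac89\Omega.\end{aligned} \tag{21}$$

There are also diagrams with one hard gluon. The operator $O_z$ couples to that gluon through $2g_sj_s^\nu V_{\mu\nu}(z)$, where
$$V_{\mu\nu}(z)=\frac{zq}{q^2}\,(q_\mu z_\nu-z_\mu q_\nu+zq\,g_{\mu\nu})-z_\mu z_\nu .$$
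Their contribution to Eq. (10) is
$$\frac{\Omega_s}{q^2}\,V_{\mu\nu}(z)V^{\mu\nu}(z')=\frac{\Omega_s}{q^2}\Big(\frac{2N^2}{q^4}+\frac{2NY}{q^2}+Y^2\Big). \tag{22}$$
We neglect the loop-suppressed $\langle G^3\rangle$ term and dimension-six terms with higher powers of $m_s$.

**Terms of order $\alpha_s$.** The density of $\Pi_A$ is
$$r_0+r_1+r_2=\frac1{20\pi^2}\Big[1+\frac{\alpha_s}{\pi}\Big(k+\frac{16}9\ln\frac s{\mu^2}\Big)\Big],\qquad k=-\frac{253}{135}. \tag{23}$$
The logarithm follows from the anomalous dimension of $O_z$.

The constant $k$ is contained in the known correlator of two composite vertices [16]. Weight Eq. (3.3c) of that reference with $30(2x-1)(2y-1)$ and integrate over $x$ and $y$. Its four terms give
$$\tfrac{40}9+\tfrac{46}{45}+\tfrac{77}{30}-\tfrac53=\tfrac{191}{30}.$$
Renormalization-group invariance equates this to $\frac{32}9-\frac32k$, where $\frac{32}9C_F\beta_0$ is the $\beta_0$ part of the two-loop anomalous dimension. This gives the stated value.

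For $\Pi_R$ we use the known correlator of the hybrid current $J_\nu$ [17]. Its structures $q_\mu q_\nu$ and $q_\mu q_\nu-q^2g_{\mu\nu}$ have leading densities $\alpha_ss^2/(480\pi^3)$ and $\alpha_ss^2/(240\pi^3)$. By Eq. (18) these equal $\frac9{64}s^2r_0$ and $\frac1{16}s^2r_1$ for $m_s=0$. Hence
$$r_0=\frac{2\alpha_s}{135\pi^3},\qquad r_1=\frac{\alpha_s}{15\pi^3}. \tag{24}$$
Mixing with the gluon energy-momentum tensor first enters these densities at order $\alpha_s^2$.

**Final sum rules.** Collecting all terms,
$$\begin{aligned}\mathcal A={}&\frac{M^2}{20\pi^2}\Big[1+\frac{\alpha_s}\pi\Big(-\frac{253}{135}+\frac{16}9\Big(\ln\frac{M^2}{\mu^2}-\gamma_E\Big)\Big)\Big]-\frac{m_s^2}{2\pi^2}\\&+\frac{2m_s\sigma-G/36}{M^2}-\frac{12m_s\chi+10\Omega+9\Omega_s}{9M^4}.\end{aligned} \tag{25}$$
Applying duality above $s_f$ to Eq. (13) gives the new sum rule
$$\begin{aligned}m^2a^2e^{-m^2/M^2}={}&\int_0^{s_f}ds\,e^{-s/M^2}\Big(\frac{8\alpha_s\,s}{135\pi^3}+\frac{m_s^2}{6\pi^2}\Big)\\&-\frac43m_s\sigma+\frac4{27}G+\frac{16m_s\chi+8\Omega+24\Omega_s}{9M^2}.\end{aligned} \tag{26}$$
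For $s_f\to\infty$ the right-hand side is $\mathcal R$.

The coefficients pass three checks.

- Dropping the derivatives at both vertices reproduces the $G$, $m_s\sigma$ and $\Omega$ terms of the vector-current correlator [18].
- Equation (16) gives $\Pi_C=\frac29GL+\cdots$. Through Eqs. (11) and (18), this reproduces the gluon-condensate logarithms $G/24$ and $-G/36$ of the two hybrid channels [17].
- For free quarks, Eq. (18) implies $sr_0=\frac49m_s^2\cdot\frac3{8\pi^2}$. This is the $m_s^2$ term of Eq. (26).

Equations (18) and (24) also explain why $a$ is small. Free massless quarks do not couple $O_z$ to spin zero at all.

## III. Numerical Analysis

All numbers below were evaluated by hand from the formulas above, using Simpson's rule for the one-dimensional integrals without a closed form.

### A. The first moment of the $f_0(980)$ twist-2 LCDA

We work at $\mu=1.5$ GeV with $m=0.99$ GeV, $\alpha_s=0.35$ and $m_s=0.10$ GeV. The condensates are those of Ref. [6], evolved to this scale:
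$$m_s\sigma=-1.66\times10^{-3}\ {\rm GeV^4},\qquad G=0.0121\ {\rm GeV^4},\qquad m_s\chi=-1.45\times10^{-3}\ {\rm GeV^6}.$$
Vacuum saturation gives $\Omega=\Omega_s=-\frac49g_s^2\sigma^2=-5.07\times10^{-4}\ {\rm GeV^6}$. We take $s_f=2.0\pm0.3\ {\rm GeV^2}$, which covers the choices of Refs. [5, 6].

**TABLE I.** Terms of Eq. (25), in $10^{-3}\,{\rm GeV^2}$, and of Eq. (26), in $10^{-3}\,{\rm GeV^4}$. The last column is in GeV.

| | $M^2$ (GeV$^2$) | $\alpha_s^0$ | $\alpha_s$ | $m_s^2$ | dim. 4 | dim. 6 | Sum | $\lvert a\rvert$ |
|---|---|---|---|---|---|---|---|---|
| Eq. (25) | 2.25 | 11.40 | −3.68 | −0.51 | −1.63 | 0.59 | 6.17 | ≤ 0.098 |
| | 3 | 15.20 | −4.04 | −0.51 | −1.22 | 0.33 | 9.76 | ≤ 0.116 |
| | 4 | 20.26 | −4.24 | −0.51 | −0.92 | 0.19 | 14.78 | ≤ 0.137 |
| Eq. (26) | 2.25 | 0 | 0.76 | 0.22 | 4.01 | −1.95 | 3.04 | 0.069 |
| | 3 | 0 | 0.87 | 0.25 | 4.01 | −1.46 | 3.67 | 0.072 |
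| | 4 | 0 | 0.97 | 0.27 | 4.01 | −1.10 | 4.15 | 0.074 |

At $M^2=2.25\ {\rm GeV^2}$, the dimension-six term of $\mathcal A$ is 5% of the leading term, and
$$|a|\le0.098\ {\rm GeV}. \tag{27}$$
To estimate the truncation error, we add linearly the square of the relative $\alpha_s$ correction, 30% of the dimension-four term and the whole dimension-six term. This raises $\mathcal A$ by $2.3\times10^{-3}\ {\rm GeV^2}$ and the bound to $0.115$ GeV. The second inequality, Eq. (13), gives $0.096$ GeV at the same $M^2$, or $0.12$ GeV if its perturbative term is doubled.

For the sum rule (26) we use $M^2\in[2.25,3]\ {\rm GeV^2}$. In this window the pole supplies 52–40% of $\mathcal R$, and the dimension-six term is 49–36% of the dimension-four term. The result varies by 4% across the window.

The table below lists the variations we make and their effect on the sum $3.67$ at $M^2=3\ {\rm GeV^2}$.

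| Variation | Shift |
|---|---|
| $s_f\pm0.3\ {\rm GeV^2}$ | 0.23 |
| $G\pm29\%$ | 0.52 |
| $m_s\sigma\pm30\%$ | 0.67 |
| dimension six $\pm50\%$ | 0.73 |
| perturbative term $\pm100\%$ | 0.87 |

The last entry allows for the large radiative corrections in the hybrid channels [17]. We add these shifts in quadrature, together with a 10% scale uncertainty on $a$. The sign is that of the non-diagonal correlator, whose leading term is $2\sigma<0$ [6, 8]. We obtain
$$a(1.5\ {\rm GeV})=-0.071\pm0.016\ {\rm GeV}. \tag{28}$$

The meson mass provides a test. For $M^2\to\infty$, the ratio of the first two moments of Eq. (26) involves no condensates beyond dimension six, and it gives $m=1.07$ GeV. Inside the window the ratio gives 1.25–1.35 GeV, but there it is sensitive to the uncalculated dimension-eight term. Any other state below $s_f$ would only lower $|a|$.

**TABLE II.** The first moment at $\mu\simeq1.5$ GeV, and the fraction of $\mathcal A(2.25\ {\rm GeV^2})$ that it would saturate. Positivity requires a fraction below one. The values of Refs. [5, 8] are evolved from 1 GeV with the factor 0.89 of Ref. [6].

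| | $a$ (GeV) | Fraction |
|---|---|---|
| This work | $-0.071\pm0.016$ | 0.53 |
| Hu et al. [6] | $-0.238^{+0.033}_{-0.028}$ | 6.0 |
| Cheng and Zhang [5] | $-0.160\pm0.009$ | 2.7 |
| Cheng, Chua and Yang [8] | $-0.154\pm0.018$ | 2.5 |
| Fits to Belle data [9] | $-0.047$ to $-0.062$ | 0.2–0.4 |

All three earlier sum-rule values in Table II violate Eq. (27). In the order listed, they exceed even the relaxed limit of $0.115$ GeV by 3.7, 5 and 2.2 times their quoted errors. The value of Ref. [6] still oversaturates $\mathcal A$ threefold at $M^2=4\ {\rm GeV^2}$, where the condensates are a 4% effect.

Equation (28) respects the bound and is consistent with Kroll's fits to the Belle data, which were not used as input. Those fits assume $s\bar s$ dominance of the two-photon coupling.

For the decay constant we take the $\bar ss$ sum-rule values $0.335$ GeV [5] and $0.370$ GeV [8] at 1 GeV. Evolving them with a factor 1.14, we adopt $\bar f(1.5\ {\rm GeV})=0.40\pm0.04$ GeV. Then
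$$\langle\xi\rangle=-0.18\pm0.04,\qquad B_1=-0.30\pm0.07. \tag{29}$$
This is one third of the value $B_1=-0.903^{+0.123}_{-0.104}$ of Ref. [6] at the same scale.

### B. The TFF and branching fraction

We keep the remaining inputs of Ref. [6]: $m_c=1.27$ GeV, $m_{D_s}=1.9685$ GeV, $f_{D_s}=0.258$ GeV, $s_0=6.5\ {\rm GeV^2}$ and $M^2=7\ {\rm GeV^2}$. They give $K=1.370\ {\rm GeV^{-2}}$.

At $q^2=0$ and $0.3\ {\rm GeV^2}$, the first integral in Eq. (8) is $0.724$ and $0.825$. The twist-2 integral $\int du\,\bar u\,\xi\,e^{(m_{D_s}^2-s(u))/M^2}$ is $0.0254$ and $0.0142$. With $\bar f$ and $a$ in GeV,
$$f_+(0)=0.983\,\bar f-0.66\,a-0.24\,\bar fB_3,\qquad f_+(0.3\ {\rm GeV^2})\big|_{B_3=0}=1.119\,\bar f-0.37\,a. \tag{30}$$

Without the resummation the first coefficient would be $1.058$, so the mass corrections lower the twist-3 term by 7%. Equation (28) lowers the $B_1$ term from $0.16$, its value for the moment of Ref. [6], to $0.05$.

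With the inputs of Ref. [6] and the normalization (1), the unresummed sum rule gives $0.62$. It gives $0.53$, near the value quoted there, if one keeps the additional factor $\bar f$ printed in the Gegenbauer expansion of that paper.

We have not determined $B_3$ and take $B_3=0\pm0.3$, comparable to the range in Ref. [6]. The result is
$$f_+(0)=0.44\pm0.05\pm0.07. \tag{31}$$
The first error combines $\bar f$ ($0.039$), $B_3$ ($0.029$) and $a$ ($0.011$). The second is an estimate of omitted terms. It assigns 15% to radiative, quark-gluon and $m_s$ corrections, and half of the twist-2 term to that term's own mass corrections.

The ratio $f_+(0.3\ {\rm GeV^2})/f_+(0)=1.08$ is close to the value $1.05$ of the single pole at 2.46 GeV used by BESIII.

For the line shape we take $m_0=0.965$ GeV, $g_1=0.165\ {\rm GeV^2}$ and $g_2=4.21g_1$ [19]. In Eq. (3) we use $M^2=1.6\ {\rm GeV^2}$, the Borel parameter of the decay-constant sum rule [5]. The regions below and above the $K\bar K$ threshold give $Z=(0.57+1.00)/\pi=0.50$, so that $f_+^{\rm F}=1.15f_+$.

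For the single-pole shape, the BESIII numbers fix the phase-space integral of Eq. (2) as $\mathcal B=1.72\times10^{-3}\,[f_+^{\rm F}(0)/0.518]^2$. Table III shows the resulting BF.

**TABLE III.** The form factor to be inserted in Eq. (2), and the BF of $D_s^+\to f_0(980)(\to\pi^+\pi^-)e^+\nu_e$.

| | $f_+^{\rm F}(0)$ | $10^3\,\mathcal B$ |
|---|---|---|
| This work | $0.51\pm0.06\pm0.08$ | $1.7\pm0.4\pm0.5$ |
| BESIII [2] | $0.518\pm0.018\pm0.036$ | $1.72\pm0.13\pm0.10$ |
| Hu et al. [6] | $0.516^{+0.027}_{-0.024}$ | $1.783^{+0.227}_{-0.189}$ |
| Cheng and Zhang [5, 7] | $0.58\pm0.07$ | $1.88^{+0.45}_{-0.38}$ |
| Dipion LCDAs [7] | – | $0.081^{+0.034}_{-0.014}$ |

Our prediction agrees with BESIII, although the closeness of the central values is accidental at this accuracy. Our errors are larger than those of Ref. [6], mainly because we allow a wider range for $\bar f$ and estimate the omitted orders. Unlike the results of Refs. [5, 6], ours rests on a first moment that satisfies positivity.

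## IV. Summary

The first moment of the $f_0(980)$ twist-2 LCDA obeys the exact inequalities (12) and (13). With the OPE through dimension six they give $|a|\lesssim0.10$–$0.12$ GeV at $\mu=1.5$ GeV, below the values of Refs. [5, 6, 8]. The spin-2-free sum rule (26) gives $a=-0.071\pm0.016$ GeV. This removes the conflict between QCD sum rules and the Belle data noted in Ref. [9], and it applies to any process that uses this LCDA.

With this moment and the mass-resummed LCSR (8), we find $f_+(0)=0.44\pm0.05\pm0.07$ and $\mathcal B=(1.7\pm0.4\pm0.5)\times10^{-3}$. The measured rate is reproduced without a mixing angle, and about 90% of the amplitude comes from the scalar coupling $\bar f$.

The numerical bound relies on the truncated OPE. The central value of $a$ also relies on duality, and the BF on the Flatté shape. The LCSR itself remains at leading order in $\alpha_s$. Its radiative corrections and a better value of $\bar f$ are the main requirements for a more precise form factor.
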